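\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

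\begin{document}

\title[Components of spaces of $\Q$-Gorenstein singularities]
{Connected Components and Homotopy Types of Spaces of $\Q$-Gorenstein Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected components of the space of $\Q$-Gorenstein normal surface singularities with any given resolution graph. No $\C^*$-action is assumed and the index is arbitrary. Outside the classical log canonical case, we show that any two members of a component are fibres of one family over a disc, and that each component has the homotopy type of an orbifold quotient of $\R^d$ by a discrete group.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the space of $\Q$-Gorenstein normal complex surface singularities of a fixed topological type. A \emph{volume form of weight} $\ell$ is a nowhere vanishing holomorphic section of $K^\ell$ on a punctured neighbourhood of the singular point. A singularity is $\Q$-\emph{Gorenstein} if it has a volume form. The least possible weight is its \emph{index}, and index $1$ means Gorenstein. The topological type is recorded by the weighted graph $\Ga$ of the minimal good resolution $(Y,E)$. We call $\Ga$ \emph{hyperbolic} if it is not the graph of a log canonical singularity. The log canonical case is recalled in the last remark of the paper.

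Natanzon and Pratoussevitch \cite{NP} classified the components of the space of hyperbolic singularities that are both \emph{Gorenstein} and \emph{quasi-homogeneous}, and identified each of them with a quotient of $\R^d$. They used Dolgachev's description \cite{Dol} of these singularities by roots of tangent bundles of orbifolds. Such roots were also classified by Geiges and Gonzalo \cite{GG}. For a general graph, Popescu-Pampu \cite{PP} proved that there exists a $\Q$-Gorenstein singularity of the least index allowed by the topology. To our knowledge the components were not known in this generality, even in the Gorenstein case.

We remove both hypotheses from the theorem of \cite{NP}. The invariants found there reappear at every curve of positive genus. They are no longer sufficient, because the cycles of $\Ga$ carry a further invariant. For example, Gorenstein singularities whose exceptional curves are all rational can form arbitrarily many components.

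\medskip
The main tool is the \emph{leading part} of a singularity with a volume form. It consists of the normal bundles of the exceptional curves, the lowest order terms of the form along them, and the identifications at the double points. Leading parts depend on finitely many parameters. We show that passing to them changes neither the components nor their homotopy types, and we then describe them by higher Arf functions.

The plumbing of volume forms in Section~\ref{sec-fam} is the construction of \cite{PP}. For star-shaped graphs, our degeneration to a plumbing is a geometric counterpart of the passage to a graded ring studied by Tomari and Watanabe \cite{TW}. Our Arf functions are winding number functions in the sense of Humphries and Johnson \cite{HJ}. In weight $1$, their orbits on surfaces with boundary were studied by Randal-Williams \cite{RW} and Kawazumi \cite{Ka}.

\medskip\noindent
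{\bf Definition:}
A singularity is \emph{marked} if its graph is identified with $\Ga$. A \emph{family} is a holomorphic family of germs of marked resolutions $(Y,E)$, in which $E$ is a relative normal crossing divisor, proper over the base (compare \cite{La}). The \emph{connected components} are the classes of the equivalence relation generated by families over discs whose fibres are all $\Q$-Gorenstein. We write $S^\ell(\Ga)$ for the set of marked singularities of index dividing $\ell$.

\medskip
The index is constant on components (Lemma~\ref{lem-index}), so it suffices to study the sets $S^\ell(\Ga)$. The components for unmarked singularities are the orbits of the finite symmetry group of $\Ga$. As in the moduli spaces of \cite{NP}, the geometric genus may jump in a family, so we do not ask that it blow down to a flat family.

\medskip\noindent
{\bf Definition:}
Let the curve $E_v$ have genus $g_v$ and self-intersection $-b_v$. Let $\St(v)$ be the set of oriented edges leaving $v$, and let $n_v=|\St(v)|$. The \emph{levels} $m_v$ are the solution of
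\begin{equation}\label{eq-level}
b_vm_v-\sum_{e\in\St(v)}m_e=\ell\,(2g_v-2+n_v),
\end{equation}
where $m_e$ is the level of the end point of $e$. Put $k_e=m_e+\ell$, and $k_I=\sum_{e\in I}k_e$ for $I\subset\St(v)$. A \emph{node} is a vertex with $2g_v-2+n_v>0$. The nodes cut a hyperbolic graph into \emph{bridges}, which have a node at both ends, and \emph{legs}, which have a node at one end. A bridge may be a single edge, and its two ends may coincide.

\medskip
The number $-m_v/\ell$ is the log discrepancy of $E_v$. The set $S^\ell(\Ga)$ is empty unless all levels are integers, which we assume from now on. At each node, a singularity in $S^\ell(\Ga)$ determines an \emph{Arf function} $\si_v$, which assigns an element of $\Z/m_v$ to every oriented simple closed curve on $E_v$ avoiding the double points (Section~\ref{sec-arf}).

\medskip\noindent
{\bf Definition:}
For a vertex of positive genus put
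$$D_v=\gcd\bigl(m_v,(k_e)_{e\in\St(v)}\bigr)\ \text{ if }g_v=1,\qquad
D_v=\gcd\bigl(m_v,\ell,(k_e)_{e\in\St(v)}\bigr)\ \text{ if }g_v>1.$$
Call a positive divisor $\de$ of $D_v$ \emph{spin} if $g_v>1$, the number $\ell/\de$ is odd, and $m_v/\de$ and all $k_e/\de$ with $e\in\St(v)$ are even. A \emph{type} $t$ is a choice, at each vertex of positive genus, of a positive divisor $\de_v$ of $D_v$ and, if $\de_v$ is spin, of an element $\alpha_v\in\Z/2$. The type of a singularity is given by
\begin{equation}\label{eq-type}
\de_v=\gcd\bigl(D_v,(\si_v(a_j),\si_v(a_j'))_j\bigr),\qquad
\alpha_v=\sum_{j=1}^{g_v}\Bigl(\frac{\si_v(a_j)}{\de_v}+1\Bigr)\Bigl(\frac{\si_v(a'_j)}{\de_v}+1\Bigr),
\end{equation}
where $a_j,a_j'$ is a geometric symplectic basis on $E_v$.

\medskip\noindent
{\bf Definition:}
Given a type $t$, put $r_v=m_v$ if $g_v=0$ and $r_v=\gcd(m_v,\de_v-\ell,\de_v+\ell)$ if $g_v>0$. Let $e^*\in H^1(\Ga;\Z)$ be the class dual to the oriented edge $e$. Define the finite abelian group
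$$\cH(t)=H^1(\Ga;\Z)\Big/\Bigl\langle\,\gcd(r_v,k_I-\ell)\sum_{e\in I}e^*\ :\ v\text{ a node},\ I\subset\St(v)\Bigr\rangle .$$
In Section~\ref{ssec-comp} we attach to two singularities of type $t$ their \emph{difference}, an element of $\cH(t)$.

\medskip\noindent
{\bf Theorem:}
Let $\Ga$ be a hyperbolic graph and let $\ell\ge1$ be such that all levels are integers.
\begin{enumerate}[1)]
\item Two members of $S^\ell(\Ga)$ lie in the same component if and only if they have the same type and their difference is zero. In that case they are fibres of a single family over a disc that carries a relative volume form of weight $\ell$.
\item Every type occurs, and the components of type $t$ form a principal homogeneous space under $\cH(t)$. Thus $S^\ell(\Ga)$ has exactly $\sum_t|\cH(t)|$ components.
\item Each component has the homotopy type of an orbifold $\R^d/G$, where $G$ is a discrete group acting properly, and
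$$d=2\cdot\#\{\text{bridges}\}+\sum_{v\text{ a node}}(6g_v-6+2n_v).$$
Precisely, for a connected manifold $B$, the concordance classes of smooth families over $B$ with a volume form of weight $\ell$ and with fibres in the component correspond naturally and bijectively to the conjugacy classes of homomorphisms $\pi_1(B)\to G$.
\end{enumerate}

\medskip
In a \emph{smooth family} the transition maps and the form are smooth, and holomorphic along the fibres. \emph{Concordance} is the equivalence relation generated by restricting families over $B\times\R$ to $B\times\{0\}$ and $B\times\{1\}$.

\medskip
Section~\ref{sec-lead} introduces leading parts. Section~\ref{sec-fam} constructs families with a prescribed leading part. Section~\ref{sec-arf} defines Arf functions of weight $\ell$ and computes the effect of Dehn twists on them. Section~\ref{sec-mod} classifies their orbits and proves the Theorem. It ends with examples and with the quasi-homogeneous case.

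\section{$\Q$-Gorenstein singularities and roots of line bundles}\label{sec-lead}

\subsection{Levels}
We need the following result of Veys \cite[2.10]{V}, also quoted in \cite[\S2]{PP}.

\begin{thm}\label{thm-veys}
In a hyperbolic graph, the vertices of positive level span a non-empty connected subgraph. The other vertices form strings of rational curves. Each string is attached to this subgraph by a single edge at one of its ends, and the levels strictly decrease along it.
\end{thm}

So all nodes have positive level, and two vertices of level $0$ are never adjacent. There is at least one node, since otherwise \eqref{eq-level} and negative definiteness would give $m_v\le0$ for all $v$. The vertices that are not nodes are rational of valency $1$ or $2$.

\subsection{Leading parts}
By \eqref{eq-level}, the line bundle $\cL=K_Y^\ell(\sum(m_v+\ell)E_v)$ has degree $0$ on every $E_v$. Volume forms of weight $\ell$ are the trivialisations of $\cL$ near $E$. Let $p_e\in E_v$ be the double point given by $e\in\St(v)$, let $\bar e$ be the reversed edge, and write $\Omega=dx\wedge dy/xy$. In a chart at $p_e$ with $E_v=\{y=0\}$ and $E=\{xy=0\}$, a volume form reads
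\begin{equation}\label{eq-local}
\omega=u(x,y)\,x^{-m_e}y^{-m_v}\,\Omega^\ell,\qquad u\text{ a unit}.
\end{equation}
At a smooth point of $E$ the same holds with $-\ell$ in place of $m_e$.

\begin{mydef}
A \emph{root} at $v$ consists of a compact Riemann surface $C$ of genus $g_v$, distinct points $p_e\in C$ for $e\in\St(v)$, a line bundle $N$ of degree $-b_v$, and an isomorphism
$$N^{m_v}\cong T_C^{\,\ell}\Bigl(-\sum k_ep_e\Bigr).$$
We regard this isomorphism as a meromorphic form $\eta$ on the total space of $N$. It has the shape \eqref{eq-local} with $u=u(x)$ whenever $x$ is a coordinate on $C$ and $y$ is linear on the fibres.
\end{mydef}

A \emph{frame} at $e$ is a pair of linear coordinates $(x,y)$ on the plane $W_e=T_{p_e}C\oplus N_{p_e}$, adapted to this splitting. The lowest term of $\eta$ is a form $\eta_e=u(0)x^{-m_e}y^{-m_v}\Omega^\ell$ on $W_e$. A \emph{unit frame} is one with $u(0)=1$. The unit frames form a principal homogeneous space under the kernel $H_e$ of the non-trivial character
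$$\chi_e:(\C^*)^2\to\C^*,\qquad\chi_e(\lambda_1,\lambda_2)=\lambda_1^{m_e}\lambda_2^{m_v}.$$

\begin{mydef}
A \emph{leading part} consists of a root $(C_v,N_v,\eta_v)$ at every vertex and of linear isomorphisms $\gamma_e:W_e\to W_{\bar e}$. We require that $\gamma_{\bar e}=\gamma_e^{-1}$, that $\gamma_e$ exchange the tangent and the normal line, and that it carry $\eta_e$ to $\eta_{\bar e}$.
\end{mydef}

The leading part of $(Y,\omega)$ is obtained as follows. Take $C_v=E_v$ with its normal bundle, replace $u(x,y)$ by $u(x,0)$ in \eqref{eq-local}, and identify both $W_e$ and $W_{\bar e}$ with $T_{p_e}Y$. Only the trivialisation of $\cL|_E$ is used here, and this is unique up to a constant factor.

\begin{lem}\label{lem-index}
In a family over a disc with $\Q$-Gorenstein fibres, the index is constant. If it divides $\ell$, then the leading parts of suitable volume forms of weight $\ell$ on the fibres form a holomorphic family.
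\end{lem}

\begin{proof}
Let $\ell_0$ be the least weight with integral levels, and let $\cL_0$ be the corresponding line bundle. On a single germ $(Y,E)$ its Chern class vanishes, so $\cL_0=\exp(2\pi i\xi)$ with $\xi\in H^1(Y,\cO)$. By the exponential sequence on $E$, the group $H^1(E;\Q)$ injects into $H^1(E,\cO_E)$, and hence into $H^1(Y,\cO)$. If $\cL_0$ has finite order, then $\xi\in H^1(E;\Q)$. The orders of $\cL_0$ and of $\cL_0|_E$ then both equal the order of $\xi$ modulo $H^1(E;\Z)$. The index is $\ell_0$ times this order.

Let $\pi:\cE\to\Delta$ be the exceptional divisor of the family. Then $\cL_0|_\cE=\exp(2\pi i\xi)$ for a holomorphic section $\xi$ of the vector bundle $R^1\pi_*\cO_\cE$. All values of $\xi$ lie in the countable group $H^1(E;\Q)$. So $\xi$ agrees with one rational class on an uncountable set, and therefore everywhere. Hence the index is constant. If it divides $\ell$, then $\cL|_\cE$ is trivial, and a trivialisation gives the required family.
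\end{proof}

\subsection{Legs and bridges}\label{ssec-str}
Choose an auxiliary unmarked point on the last curve of each leg. Every curve that is not a node then has two distinguished points $p=p_e$ and $q$. A frame at $p$ extends uniquely to coordinates $(x,y)$ on $N|_{C\setminus q}\cong\C^2$ such that $x$ is a coordinate on $C\setminus q$, $y$ is linear on the fibres, and
$$(x',y')=(x^{-1},x^{b_v}y)$$
are coordinates at $q$. In these coordinates $u$ is a rational function of $x$ without zeros or poles on $\C$, so it is constant. Conversely, every non-zero constant gives a root, by \eqref{eq-level}. Thus the root at such a vertex, together with the isomorphism $\gamma$ joining it to the preceding vertex, is determined up to unique isomorphism by the preceding root.

It follows that a leg carries no further data, and that on a bridge only the last isomorphism $\gamma$ remains to be chosen. Let $e$ and $e'$ be the edges by which the bridge leaves its end nodes $v$ and $v'$. We transport frames along the bridge by $(x,y)\mapsto(x',y')$ on each inner curve, and by exchanging the coordinates at each double point. This gives a bijection from frames at $e$ to frames at $e'$. It is equivariant for an automorphism $\rho$ of $(\C^*)^2$ that depends only on $\Ga$ and satisfies $\chi_{e'}\circ\rho=\chi_e$.

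Each step of the transport changes the sign of $\Omega$, and the number of steps is odd. We compensate for this by multiplying the final coordinate $y$ by $\exp(\pi i\ell/m_{v'})$. Then choosing the last $\gamma$ is the same as choosing a $\rho$-equivariant bijection of unit frames.

\begin{mydef}
A \emph{reduced leading part} consists of a root at every node and, for every bridge, a $\rho$-equivariant bijection from the unit frames at $e$ to the unit frames at $e'$. We denote their moduli orbifold by $\cR$.
\end{mydef}

The constructions above work in families. In a smooth family the auxiliary points exist, because they are sections of bundles with fibre $\C$. We obtain the following.

\begin{lem}\label{lem-red}
Over any manifold, reduction is a bijection on isomorphism classes of smooth families of leading parts. Every holomorphic family of reduced leading parts is the reduction of a holomorphic family of leading parts with auxiliary points.
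\end{lem}

\section{Families with a prescribed leading part}\label{sec-fam}

\subsection{A normal form}
We use a variant of Moser's argument \cite{Mo}. For $\mu,\nu\in\Q$ put $\vartheta=x^{-\mu}y^{-\nu}\Omega$. The branches of $\vartheta$ differ by constant factors.

\begin{lem}\label{lem-moser}
Let $Z$ be the origin of $\C^2$ or a circle $\{|x|=r,\ y=0\}$. Let $h_0,h_1$ be holomorphic near $Z$ and equal to $1$ on $Z$. Suppose that the expansion of $h_0-h_1$ has no term $x^\mu y^\nu$. Then near $Z$ there is a biholomorphism $\kappa=(xf_1,yf_2)$ with $f_1=f_2=1$ on $Z$ and
$$\kappa^*(h_1\vartheta)=h_0\vartheta .$$
The construction commutes with rescalings of $x$ and $y$, and it preserves smooth or holomorphic dependence on parameters. If $h_0=h_1$, it gives the identity.
\end{lem}

\begin{proof}
Write $h_0-h_1=\sum c_{ij}x^iy^j$ and put
$$Q_1=\sum_{i\ne\mu}\frac{c_{ij}}{i-\mu}\,x^iy^j,\qquad
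Q_2=\sum_{i=\mu}\frac{c_{ij}}{j-\nu}\,x^iy^j .$$
The denominators are bounded away from $0$, so these series converge. Both vanish on $Z$. Let $h_t=(1-t)h_0+th_1$ and $V_t=(Q_1x\dd_x+Q_2y\dd_y)/h_t$. Then
$$d\,\iota_{V_t}(h_t\vartheta)=\bigl((x\dd_x-\mu)Q_1+(y\dd_y-\nu)Q_2\bigr)\vartheta=(h_0-h_1)\vartheta .$$
The flow $\kappa_t$ of $V_t$ exists near $Z$ for $0\le t\le1$ and has the stated shape. The formula shows that $\kappa_t^*(h_t\vartheta)$ is constant. Take $\kappa=\kappa_1$.
\end{proof}

\subsection{Degeneration to a plumbing}
A \emph{linearisation} of a root at $e$ is a germ $\phi_e:(N,p_e)\to(W_e,0)$ of the shape $(f_1(x),f_2(x)y)$, whose derivative is the identity and which satisfies $\phi_e^*\eta_e=\eta$.

Linearisations exist in smooth families. If $v$ is not a node, use the coordinates of Section~\ref{ssec-str}. If $v$ is a node, the conditions on the shape and on the derivative are convex, so a partition of unity gives a germ $\phi$ satisfying them. Then $\eta=u(x)\phi^*\eta_e$ with $u(0)=1$, and we multiply $f_2$ by $u^{-1/m_v}$.

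Given linearisations, glue neighbourhoods of the zero sections of the $N_v$ by the maps $\phi_{\bar e}^{-1}\gamma_e\phi_e$. We take the neighbourhoods so thin that they meet a bidisc around each double point in two crossing strips. The result is Hausdorff, and the forms $\eta_v$ glue to a volume form. We call it a \emph{plumbing}. By \cite{Gr} its fibres are resolutions of normal singularities.

\begin{prop}\label{prop-conc}
Over any manifold $B$, taking the reduced leading part is a bijection from concordance classes of smooth families with a volume form to concordance classes of smooth families of reduced leading parts.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-red} we may work with unreduced leading parts. Plumbing proves surjectivity, and it also lifts concordances. So it suffices to prove that all plumbings of a given leading part are concordant, and that every family is concordant to a plumbing of its leading part.

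Let $\phi_e,\phi'_e$ be two linearisations and let $\theta=\phi_e'\phi_e^{-1}$. The form $\eta_e$ is homogeneous. Hence the germs $\theta_s(w)=s^{-1}\theta(sw)$ preserve $\eta_e$, and they extend to $s=0$ by the identity. The linearisations $\theta_s\phi_e$ give the first concordance.

Now let $(Y,\omega)$ be a family. At each double point choose a germ of a map to $W_e$ that sends the branches of $E$ to the axes and has the identity as derivative. These conditions are again convex. In this chart $\omega=h^\ell\eta_e$ with $h(0)=1$. Put $\mu=m_e/\ell$ and $\nu=m_v/\ell$, which are not both zero. Lemma~\ref{lem-moser} gives a new chart of the same kind in which
\begin{equation}\label{eq-normal}
\omega=(1+c\,x^\mu y^\nu)^\ell\,\eta_e .
\end{equation}
Here $c$ depends on the point of $B$, and $c=0$ unless $\mu$ and $\nu$ are non-negative integers. We use the same chart for $e$ and $\bar e$.

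In fact $c=0$ unless both $\mu$ and $\nu$ are positive. Suppose that $\nu=0$ and that $\mu$ is a positive integer. Then $v$ is not a node, and $\eta_v$ is an $\ell$-differential on $C_v$. In the chart \eqref{eq-normal} it is a constant multiple of $((x^{-\mu}+c)\,dx/x)^\ell$. In the coordinate of Section~\ref{ssec-str} it has the same shape with $c=0$. Comparing the residues of an $\ell$-th root gives $c=0$. The case $\mu=0$ is symmetric.

Next we deform a neighbourhood of each $E_v$ to the normal bundle. Cover $E_v$ by charts with $E_v=\{y=0\}$, using the charts \eqref{eq-normal} at the double points. For $t\in\C$, replace each transition map $(f_1(x,y),yf_2(x,y))$ by $(f_1(x,ty),yf_2(x,ty))$, and replace $u(x,y)$ in \eqref{eq-local} by $u(x,ty)$. For $t\ne0$ the new local forms are the pull-backs of $t^{m_v}\omega$ under $y\mapsto ty$. So they patch together for $t\neq 0$, and by continuity also for $t=0$, where we get $(N_v,\eta_v)$.

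Choose positive integers $j_v$ such that $j_vm_v$ has the same value for all vertices of positive level, and substitute $t=s^{j_v}$. In the chart at $p_e$ the form becomes
$$(1+c\,s^{j_v\nu}x^\mu y^\nu)^\ell\eta_e .$$
On the deformed neighbourhood of the other branch $E_{v'}$ we get the same expression with $s^{j_{v'}\mu}$. If $c\ne0$, both levels are positive and the two exponents agree. Hence we can glue all the deformed neighbourhoods by the identity in these charts. This gives a family with a volume form over $B\times\C$, whose leading part does not depend on $s$. It is the given family at $s=1$ and a plumbing at $s=0$.
\end{proof}

\subsection{Joining two singularities by one family}
We use Cartan's Theorem~B and the following facts from \cite{DG,Siu}. A locally Stein open subset of a Stein manifold is Stein. A closed Stein submanifold of a complex manifold has a neighbourhood biholomorphic to a neighbourhood of the zero section of its normal bundle, by a map inducing the identity on that bundle.

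\begin{prop}\label{prop-disc}
Let $\Lambda$ be a holomorphic family of reduced leading parts over a neighbourhood of $[0,1]\subset\C$. For $j=0,1$ let $(Y_j,\omega_j)$ have reduced leading part $\Lambda_j$. Then, over a smaller neighbourhood, there is a holomorphic family with a volume form whose fibres at $0$ and $1$ are $(Y_0,\omega_0)$ and $(Y_1,\omega_1)$.
\end{prop}

\begin{proof}
Let $\Delta$ be a simply connected neighbourhood of $[0,1]$, with coordinate $s$. We shrink it whenever necessary. Extend $\Lambda$ to a family of leading parts by Lemma~\ref{lem-red}, and write $\cC_v\to\Delta$ for its curves. If $\Ga$ has no edge, extend a real analytic section of $\cC_v$ over $[0,1]$ to $\Delta$. We then treat this section as a point $p_e$ with $m_e=-\ell$ and with only one branch of $E$ through it.

\emph{Charts.} The sections $p_e$ have product neighbourhoods, so we can choose linearisations and unit frames holomorphically in $s$. They give coordinates $(x,y)$ on $N_v$ near $p_e$ in which
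$$\eta_v=\vartheta_e^\ell,\qquad\vartheta_e=x^{-m_e/\ell}y^{-m_v/\ell}\Omega .$$
For $\bar e$ we use the same coordinates, transported by $\gamma_e$, so that $x$ and $y$ exchange their roles.

On $Y_j$ choose coordinates at $p_e$ that induce the chosen ones on both normal bundles. This is possible: starting from coordinates with the correct derivative, we must multiply each of them by a unit with prescribed restrictions to the two axes, and these restrictions equal $1$ at the origin. Choose $r>0$ such that all these charts contain the bidisc of radius $3r$. Let $U_e=U_{\bar e}$ be a thin neighbourhood of $\{xy=0,\ |x|,|y|<2r\}\times\Delta$.

The complement of the sections $p_e$ in $\cC_v$ is Stein, because their sum is relatively ample. Its second cohomology vanishes, so $N_v$ has a fibre coordinate $z$ over it. Removing the discs $|x|\le r$ leaves a Stein manifold $\cC_v^\circ$. Put $U_v=\cC_v^\circ\times\{|z|<\varepsilon\}$ for small $\varepsilon$.

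Apply the tubular neighbourhood theorem to the punctured curves of $Y_j$. It presents $Y_j$ as the fibres of the $U_v$ and $U_e$ over $s=j$, glued near the annuli $r<|x|<2r$ by maps $\theta_{e,j}$. These have the shape $(xf_1,yf_2)$ with $f_1=f_2=1$ on $y=0$. The form $\omega_j$ equals $h_{v,j}^\ell\eta_v$ on $U_v$ and $h_{e,j}^\ell\vartheta_e^\ell$ on $U_e$. All the functions $h$ equal $1$ on the curves, and
$$\theta_{e,j}^*(h_{v,j}\vartheta_e)=h_{e,j}\vartheta_e .$$

\emph{Periods.} Fix $v$ and put $\nu=m_v/\ell$. If $\nu$ is a positive integer, let $J$ be the set of $e\in\St(v)$ with $\ell\mid m_e$. Otherwise let $J$ be empty. For $e\in J$ let $\Pi_e(h)$ be the coefficient of $x^{m_e/\ell}y^\nu$ in $h$. Up to a constant, it is the integral of $h\vartheta_e$ over a torus around the annulus. Therefore it is unchanged when $h\vartheta_e$ is pulled back by a map of the above shape.

We claim that $h_{v,j}$ extends to a function $\tilde h_{v,j}$ on $U_v$ that equals $1$ on $z=0$ and whose period vector $\Pi=(\Pi_e)_{e\in J}$ does not depend on $s$.

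Let $V_s\subset\C^J$ be the space of period vectors of functions on the fibre $U_{v,s}$ that vanish on $z=0$. On the Stein surface $U_{v,s}\setminus\{z=0\}$, an $\ell$-th root $\vartheta$ of $\eta_v$ is a nowhere vanishing $2$-form with values in a local system $\mathbb L$ of rank one. So every class in $H^2$ with coefficients in $\mathbb L$ is represented by $f\vartheta$ with $f$ holomorphic. Replacing $f$ by its term of degree $\nu$ in $z$ preserves the periods, and for $J\ne\emptyset$ this term vanishes on $z=0$. Thus $V_s$ is the image of $H^2(U_{v,s}\setminus\{z=0\};\mathbb L)$ under integration over the tori. This description is topological, so $V_s=V$ does not depend on $s$.

Let $\mathcal I$ be the space of functions on $U_v$ vanishing on $z=0$. By Theorem~B, every function on a fibre that vanishes on $z=0$ extends to an element of $\mathcal I$. After shrinking $\Delta$, finitely many elements of $\mathcal I$ therefore have period vectors spanning $V$ at every point. By Theorem~B again, every holomorphic map $\Delta\to V$ is the period vector of an element of $\mathcal I$. Now extend $h_{v,j}$ to any $h\in1+\mathcal I$. Then $\Pi(h)-\Pi(h_{v,j})=(s-j)\Pi(f)$ for some $f\in\mathcal I$. The function $\tilde h_{v,j}=h-(s-j)f$ proves the claim.

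\emph{Interpolation.} Put
\begin{gather*}
h_v=(1-s)\tilde h_{v,0}+s\tilde h_{v,1},\qquad h_e=(1-s)h_{e,0}+sh_{e,1},\\
\theta_e=(1-s)\theta_{e,0}+s\theta_{e,1}.
\end{gather*}
Then $\theta_e^*(h_v\vartheta_e)=h'\vartheta_e$ with $h'=1$ on the annulus. For $e\in J$ we have $\Pi_e(h')=\Pi_e(h_v)=\Pi_e(h_e)$. For $e\notin J$, the monomial $x^{m_e/\ell}y^\nu$ cannot occur in $h'-h_e$. So Lemma~\ref{lem-moser} gives $\kappa_e$ near the circle $|x|=3r/2$ with $\kappa_e^*(h'\vartheta_e)=h_e\vartheta_e$, and $\kappa_e$ is the identity for $s=0,1$.

Shrink $U_v$ and $U_e$ so that they overlap only near these circles, and glue them by $\theta_e\circ\kappa_e$. The forms $h_v^\ell\eta_v$ and $h_e^\ell\vartheta_e^\ell$ glue to a volume form. The fibres at $0$ and $1$ are the given ones.
\end{proof}

\section{Higher Arf functions of weight $\ell$}\label{sec-arf}

In this section and in Section~\ref{ssec-orb} we fix a node $v$ and omit the index $v$. Let $\Sigma$ be the real oriented blow-up of $C$ at the points $p_e$. Let $\dd_e$ be its boundary circles, with the boundary orientation, and put $\dd_I=\sum_{e\in I}\dd_e$. They span a direct summand $P\subset H_1(\Sigma;\Z)$, with the single relation $\sum_e\dd_e=0$. Let $\Mod$ be the mapping class group of $\Sigma$ relative to the boundary. It is generated by Dehn twists \cite{FM}.

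\subsection{The Arf function of a framed root}
A \emph{framed root} is a root with a unit frame at every $e$. Let $\tau_e\in T_{p_e}C$ and $\xi_e\in N_{p_e}$ be the basis dual to the frame, and put $\zeta=\exp(2\pi i/m)$. Away from the points $p_e$ we have $N^m=T_C^\ell$.

\begin{mydef}
Along an immersed path $c$ avoiding the $p_e$, choose a continuous section $\xi(t)$ of $N$ with $\xi(t)^m=\dot c(t)^\ell$. If $c$ is a closed curve, define $\si(c)\in\Z/m$ by
$$\xi(1)=\zeta^{\si(c)}\xi(0).$$
Suppose instead that $c$ is an arc leaving $p_e$ with velocity $\tau_e$ and arriving at $p_f$ with velocity $-\tau_f$. Let $\xi$ start in the direction of $\xi_e$. It then arrives in the direction of $\exp(\pi i\ell/m)\zeta^{\si(c)}\xi_f$, and this defines $\si(c)$. We call $\si$ the \emph{Arf function} of the framed root.
\end{mydef}

The statement about directions holds because near $p_e$ we have $\xi^m=u(x)x^{-k_e}\dot x^\ell\xi_e^m$ with $u(0)=1$. The same formula gives $\si(\dd_e)=m_e$. On closed curves, $\si$ is given by a homomorphism on the first homology of the unit tangent bundle, with value $\ell$ on the fibre. Hence $\si(-c)=-\si(c)$, and by the Poincar\'e--Hopf theorem
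\begin{equation}\label{eq-PH}
\sum_{c\subset\dd\Sigma'}\si(c)=\ell\,\chi(\Sigma')\qquad\text{for every subsurface }\Sigma'\subset\Sigma .
\end{equation}
Up to normalisation, the case $\ell=1$ gives the $m$-Arf functions of \cite{NP} on closed curves.

Fix $(C,p_e,\tau_e)$, and let $\cA$ be the set of isomorphism classes of framed roots over it. This set is not empty, by \eqref{eq-level} and $m>0$. The quotient of two framed roots is a principal $\Z/m$-covering of $C$ trivialised over the $p_e$. So $\cA$ is a principal homogeneous space under
$$H^1(\Sigma,\dd\Sigma;\Z/m)\cong H_1(\Sigma;\Z/m),$$
and the action is $(\si+z)(c)=\si(c)+\langle c,z\rangle$. In particular, an element of $\cA$ is determined by its Arf function, and we identify the two. Multiplying $\xi_e$ by $\zeta$ adds $\dd_e$, up to a sign that is the same for all $v$ and $e$. The values on a geometric symplectic basis identify $\cA/P$ with $(\Z/m)^{2g}$.

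\subsection{Arf functions and Dehn twists}
Arf functions are locally constant in families, so the monodromy action of $\Mod$ on $\cA$ is by composition. It commutes with translation by $P$. Let $T_c$ be the twist along $c$ that acts on homology by $a\mapsto a+\langle a,c\rangle c$. The tangent lifts of curves and arcs obey the same formula (compare \cite{HJ}). Therefore
\begin{equation}\label{eq-twist}
\si\circ T_c=\si+\si(c)\,[c].
\end{equation}

\begin{lem}\label{lem-curves}
Let $I\subset\St(v)$, and let $c$ be a non-separating simple closed curve if $g>0$. There are simple closed curves, independent of $\si$, with the following homology classes and values of $\si$:
\begin{enumerate}[(a)]
\item class $\dd_I$ and value $k_I-\ell$;
\item if $g>0$, class $[c]+\dd_I$ and value $\si(c)+k_I$;
\item if $g>1$, class $[c]$ and value $\si(c)\pm2\ell$.
\end{enumerate}
If $g=0$, every simple closed curve is of the kind (a).
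\end{lem}

\begin{proof}
For (a), take the boundary of a disc in $C$ containing exactly the points $p_e$ with $e\in I$. For (b), take the band sum of $c$ with such a curve. For (c), take a curve that together with $c$ bounds a subsurface of genus one with two boundary components. In each case apply \eqref{eq-PH}.
\end{proof}

\begin{lem}\label{lem-delta}
If $g>0$, the number $\de$ in \eqref{eq-type} is the greatest common divisor of $m$ and the values of $\si$ on all non-separating simple closed curves.
\end{lem}

\begin{proof}
The latter divisor divides each $k_e$ by Lemma~\ref{lem-curves}(b). If $g>1$, it divides $\ell$, by \eqref{eq-PH} for a pair of pants with non-separating boundary curves. So it divides $\de$.

Conversely, moving a curve across $p_e$ changes its value by $\pm k_e$. Modulo $D$, the value therefore depends only on the isotopy class in $C$. If $g=1$, every non-separating curve on $C$ is obtained from $a_1$ by twists along $a_1$ and $a_1'$, so $\de$ divides its value by \eqref{eq-twist}. If $g>1$, then $\si$ vanishes modulo $D$ on the fibre and on the $\dd_e$. So it is a linear function $H_1(C)\to\Z/D$, and $\de$ divides all its values.
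\end{proof}

Put $\epsilon=\gcd(\de,\ell)$. This number divides $m$, $\ell$, the $m_e$ and the values on a symplectic basis, hence all values on closed curves. Suppose that $m/\epsilon$ is even and $\ell/\epsilon$ is odd. Then $\si/\epsilon$ modulo $2$ is a spin structure. By Johnson's theorem (\cite{J}, and \cite[\S1]{Ka} for surfaces with boundary), the formula
\begin{equation}\label{eq-q}
q_\si([c])=\si(c)/\epsilon+1\qquad(c\text{ a simple closed curve})
\end{equation}
defines a quadratic form on $H_1(\Sigma;\Z/2)$ that refines the intersection form. By Lemma~\ref{lem-curves}(a) we have $q_\si(\dd_I)=k_I/\epsilon$ modulo $2$. If $\de$ is spin, then $\epsilon=\de$, the form $q_\si$ descends to $H_1(C;\Z/2)$, and $\alpha$ is its Arf invariant.

So the data \eqref{eq-type} do not depend on the basis and are invariant under $\Mod\times P$. We call them the \emph{local type} of $\si$. For $g=0$ there is just one local type.

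\section{Moduli spaces of $\Q$-Gorenstein singularities}\label{sec-mod}

\subsection{Orbits of higher Arf functions}\label{ssec-orb}

\begin{thm}\label{thm-orb}\hfill
\begin{enumerate}[(a)]
\item The orbits of $\Mod\times P$ on $\cA$ are classified by the local type. Every divisor $\de$ of $D$ occurs, and if it is spin, then both values of $\alpha$ occur.
\item For $z\in P$, the functions $\si$ and $\si+z$ lie in the same $\Mod$-orbit if and only if $z$ belongs to
$$R=\bigl\langle\,\gcd(r,k_I-\ell)\,\dd_I:\ I\subset\St(v)\bigr\rangle .$$
\end{enumerate}
\end{thm}

\begin{proof}
If $g=0$, then $H_1(\Sigma)=P$. Both statements follow from \eqref{eq-twist} and Lemma~\ref{lem-curves}. Assume now that $g>0$.

\medskip
(a) The values $(0,\de,0,\dots,0)$ on $a_1,a_1',\dots,a_g,a_g'$ realise a given divisor $\de$. If $\de$ is spin, the values $(0,\de,0,\de,0,\dots,0)$ realise the other value of $\alpha$.

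Let $c'$ be a curve as in Lemma~\ref{lem-curves}(b), with $I=\{e\}$, or as in (c). By \eqref{eq-twist}, the map $T_{c'}T_c^{-1}$ acts on $\cA/P$ as the translation by $k_e[c]$ or by $\pm2\ell[c]$. Put $D'=D$ if $g=1$, and $D'=\gcd(m,2\ell,(k_e)_e)$ if $g>1$. It follows that two functions whose values on closed curves agree modulo $D'$ lie in one orbit.

For $g=1$, the twists along $a_1,a_1'$ generate the standard action of $\SL(2,\Z)$ on $(\Z/D)^2$. Its orbits are classified by $\de$, so we are done.

For $g>1$, let $\si,\si'$ have the same local type. Divide $m$, $\ell$, the $k_e$ and all values on closed curves by $\de$. The formulae above are unaffected, so we may assume $\de=1$. Then $\si$ and $\si'$ reduce to surjective linear functions $H_1(C)\to\Z/D$. The group $\Mod$ maps onto $\Sp(2g,\Z)$, which is transitive on such functions. So we may assume $\si\equiv\si'$ modulo $D$. If $D'=D$, we are done. Otherwise $D'=2D$, and there are two cases.

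Suppose $D$ is odd. This is exactly the case in which $\de=1$ is spin. The reductions of $\si$ and $\si'$ modulo $2$ are given by quadratic forms with the same Arf invariant. Since $\Sp(2g,\Z)$ maps onto $\Sp(2g,\Z/D)\times\Sp(2g,\Z/2)$, we can make $\si$ and $\si'$ agree modulo $D$ and modulo $2$ at the same time.

Suppose $D$ is even. Then $\si$ modulo $2$ is a non-zero linear function on $H_1(C;\Z/2)$. The classes on which it equals $1$ span this space, and each is represented by a simple closed curve $c$. The map $T_c^D$ leaves $\si$ unchanged modulo $D$ and adds $D[c]$ modulo $2D$. Hence we can again reach $\si\equiv\si'$ modulo $2D$.

\medskip
(b) Let $R'$ be the set of $z\in P$ such that $\si+z$ lies in the $\Mod$-orbit of $\si$. The two actions commute, so $R'$ is a subgroup that depends only on the $(\Mod\times P)$-orbit of $\si$. By (a) we may assume $\si(c)=\de$ for a non-separating curve $c$.

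The group $R'$ contains $mP$, and by Lemma~\ref{lem-curves}(a) it contains $(k_I-\ell)\dd_I$. Apply Lemma~\ref{lem-curves}(b) to $\pm c$. The twist along the resulting curve adds
$$(k_I\pm\de)(\dd_I\pm[c])$$
and does not change the value on $c$. The twist $T_c$ adds $\de[c]$, and $\de$ divides $k_I$, so a power of $T_c$ cancels the multiple of $[c]$. Thus $(k_I\pm\de)\dd_I\in R'$. Subtracting $(k_I-\ell)\dd_I$ gives $(\ell\pm\de)\dd_I\in R'$. Therefore $R\subset R'$.

Conversely, each twist adds a multiple of $\epsilon$, so $R'\subset\epsilon P$. The number $r$ is either $\epsilon$ or $2\epsilon$. In the first case $\epsilon P\subset R$ and we are done. In the second case $m/\epsilon$ is even and $\ell/\epsilon$ is odd, so the form \eqref{eq-q} is defined.

We claim that every function in the $\Mod$-orbit of $\si$ equals $\si+\epsilon z$ with $q_\si(z)=0$. Suppose this holds for $\si'=\si+\epsilon z$. Then $q_{\si'}=q_\si+\langle\,\cdot\,,z\rangle$. A further twist along a curve $a$ adds $\epsilon z'$, where $z'=\pm j[a]$ and $j=\si'(a)/\epsilon$. We have $q_{\si'}(z')=j(j+1)=0$, and hence
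$$q_\si(z+z')=q_\si(z)+q_\si(z')+\langle z',z\rangle=q_\si(z)+q_{\si'}(z')=0 .$$
The claim follows by induction.

So an element of $R'$ has the form $\epsilon z$ with $z\in P$ and $q_\si(z)=0$. Write $z\equiv\dd_I$ modulo $2P$. Then $k_I/\epsilon$ is even, so $\gcd(r,k_I-\ell)=\epsilon$. Thus $\epsilon\dd_I\in R$, and also $2\epsilon P\subset R$. Hence $\epsilon z\in R$.
\end{proof}

\subsection{Teichm\"uller spaces of leading parts}
The Teichm\"uller space $\cT_{g,n}$ is a complex manifold diffeomorphic to $\R^{6g-6+2n}$. The modular group acts on it properly, and the quotient orbifold classifies smooth as well as holomorphic families of pointed curves (see \cite{EE,FM}).

\begin{prop}\label{prop-teich}
Each component of $\cR$ is an orbifold $\R^d/G$ with $d$ as in the Theorem. Its universal covering $\R^d$ is a complex manifold carrying a holomorphic family of reduced leading parts.
\end{prop}

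\begin{proof}
Let $\cT=\prod\cT_{g_v,n_v}$, the product being over the nodes. Over a given pointed curve there are $m_v^{2g_v}$ roots, each with automorphism group $\Z/m_v$. As $\cT$ is contractible, a choice of roots at one point extends uniquely to a holomorphic family over $\cT$.

The data on the bridges form a principal bundle over $\cT$. Its group is a product of groups $H_e$, one for each bridge, and each component of $H_e$ is a copy of $\C^*$. If $\beta$ is the number of bridges, the universal covering of a component of this bundle is diffeomorphic to $\cT\times\C^\beta\cong\R^d$. It is also the universal covering of a component of $\cR$.

The deck group $G$ is an iterated extension of $\Z^\beta$, of a subgroup of $\prod\Z/m_v$, and of a subgroup of finite index in the product of the modular groups. It acts properly, though not always effectively.
\end{proof}

\subsection{Connected components}\label{ssec-comp}
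Consider two reduced leading parts of the same type $t$. In each of them choose unit frames that correspond to one another along the bridges. By Theorem~\ref{thm-orb}(a), we can identify the surfaces at every node so that the Arf functions satisfy $\si_v'=\si_v+z_v$ with $z_v\in P_v$.

\begin{mydef}
The \emph{difference} of the two leading parts is the image of $\sum z_v$ in $\cH(t)$ under $\dd_e\mapsto e^*$. The type and the difference of singularities are those of their reduced leading parts.
\end{mydef}

\begin{prop}\label{prop-pi0}
The difference does not depend on the choices. It makes the set of components of $\cR$ of type $t$ a principal homogeneous space under $\cH(t)$, and every type occurs.
\end{prop}

\begin{proof}
Let $\cF_v$ be the moduli orbifold of framed roots at the node $v$. It maps to the moduli orbifold of triples $(C,p_e,\tau_e)$, whose fundamental group is $\Mod(\Sigma_v)$. The fibre is $\cA_v$, so $\pi_0(\cF_v)=\cA_v/\Mod(\Sigma_v)$. By Theorem~\ref{thm-orb}, the components of $\prod\cF_v$ of type $t$ form a non-empty principal homogeneous space under $\bigoplus P_v/R_v$.

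On each bridge there is a unique equivariant bijection that matches the given frames. This defines a principal bundle $\prod\cF_v\to\cR$. Its group $H$ has one factor $H_e$ for each leg and one for each bridge, the latter acting at the other end $e'$ through $\rho$. Hence $\pi_0(\cR)$ is the quotient of $\pi_0(\prod\cF_v)$ by $\pi_0(H)$.

The homotopy sequence of $\chi_e$ gives a surjection $\pi_1(\C^*)\to\pi_0(H_e)$. The image of the generator is represented by $(1,\exp(2\pi i/m_v))$, which acts by adding $\dd_e$, up to a universal sign. Since $\chi_{e'}\circ\rho=\chi_e$, the map $\rho$ preserves these generators. So $\pi_0(H)$ acts through the subgroup of $\bigoplus P_v$ generated by the elements $\dd_e$ for the legs and $\dd_e+\dd_{e'}$ for the bridges.

The relations in the $P_v$ are $\sum_{e\in\St(v)}\dd_e=0$. Together with the elements just listed, they give the cochain presentation of the first cohomology of the graph formed by the nodes and the bridges. Thus $\dd_e\mapsto e^*$ identifies the quotient of $\bigoplus P_v$ with $H^1(\Ga;\Z)$. Dividing further by the $R_v$ gives $\cH(t)$.
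\end{proof}

\begin{proof}[Proof of the Theorem]
The leading parts of two volume forms on one singularity differ by a constant factor, so they lie in the same component of $\cR$. By Lemma~\ref{lem-index} we obtain a well-defined map from the components of $S^\ell(\Ga)$ to $\pi_0(\cR)$. It is surjective by plumbing.

Suppose that two singularities have reduced leading parts in the same component of $\cR$. Join lifts of these to the universal covering by a real analytic path. The path extends holomorphically to a neighbourhood of $[0,1]$. By Proposition~\ref{prop-disc}, the two singularities are fibres of one family with a volume form over a simply connected neighbourhood of $[0,1]$, which we may take to be biholomorphic to a disc. So the map is also injective. Parts 1) and 2) now follow from Proposition~\ref{prop-pi0}.

By Proposition~\ref{prop-teich}, a smooth family of reduced leading parts over $B$ in a given component is a principal $G$-covering of $B$ with a smooth section of the associated $\R^d$-bundle. Such sections exist and are unique up to homotopy, and concordant coverings are isomorphic. So the concordance classes are the conjugacy classes of homomorphisms $\pi_1(B)\to G$. Part 3) follows from Proposition~\ref{prop-conc}.
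\end{proof}

\begin{rem}
{\bf Trees:}
If $\Ga$ is a tree, then $\cH(t)=0$ and the type is a complete invariant. The Gorenstein singularities with this graph then form exactly
$$2^s\prod_{g_v=1}\#\{\text{positive divisors of }D_v\}$$
components. Here $s$ counts the vertices of genus at least $2$ that have even level and all of whose neighbours have odd level. If the link is a rational homology sphere, then any two $\Q$-Gorenstein singularities with graph $\Ga$ are fibres of one family with a volume form.
\end{rem}

\begin{rem}
{\bf The invariant of a cycle:}
Let $n\ge2$ and take all curves rational. Let $E_v$ be a $(-3)$-curve that meets a $(-2)$-curve $E_{v'}$ in two points and a $(-2)$-curve $E_w$ in one point. Attach to $E_w$ also $n$ curves of self-intersection $-(2n-1)$. Eliminating these curves and $E_{v'}$ from the intersection matrix leaves
$$\begin{pmatrix}-1&1\\1&-2+\frac n{2n-1}\end{pmatrix},$$
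so the graph is negative definite. For $\ell=1$ the levels are $m_v=m_{v'}=2n+1$, $m_w=2n$, and $1$ on the remaining curves. There is one type, and $\cH(t)=\Z/(2n+1)$. So the marked Gorenstein singularities form $2n+1$ components.

Permutations of the legs act on the components by translations, hence trivially, as $2n+1$ is odd. Reversing the cycle acts as a reflection. So the unmarked Gorenstein singularities form $n+1$ components.
\end{rem}

\begin{rem}
{\bf Quasi-homogeneous singularities:}
Let $\Ga$ have one node and no bridge. Quasi-homogeneous singularities with marked graph $\Ga$ are classified by the data $(C,p_e,N)$ at the node \cite{Pi}. Such a singularity lies in $S^\ell(\Ga)$ exactly when $N$ admits the structure of a root. Necessity follows by taking the leading part. Sufficiency holds because scaling the fibres of $N$ extends to a plumbing made with the coordinates of Section~\ref{ssec-str} on the legs.

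So the quasi-homogeneous members of $S^\ell(\Ga)$ form the coarse space of $\cR$. Each component of $S^\ell(\Ga)$ contains exactly one component of this space, and the latter is homeomorphic to $\R^{6g-6+2n}/G$.

For $\ell=1$, a leg with Hirzebruch--Jung fraction $p/q$ satisfies $pm_e=qm-1$. Hence $p$ is prime to $m$ and $pk_e\equiv p-1$ modulo $m$. For $g=1$ this gives $D=\gcd(m,p_1-1,\dots,p_n-1)$. For $g>1$ we have $D=1$, and $\de=1$ is spin exactly when $m$ is even. This recovers the classification in \cite{NP}.

The answer does depend on the index. For a single curve of genus $g>1$ and self-intersection $1-g$ we have $m=2\ell$ and $D=\ell$, and $\de$ is spin exactly when $\ell/\de$ is odd. So there are two components of each odd index and one component of each even index. In particular, the identification of $\Q$-Gorenstein with Gorenstein moduli spaces suggested in a closing remark of \cite{NP} does not hold in this generality.
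\end{rem}

\begin{rem}
{\bf Log canonical singularities:}
All singularities whose graph is not hyperbolic are $\Q$-Gorenstein, and they are classified \cite{Kw,La2}. Each is determined by its graph, apart from the modulus of an elliptic curve or of four points on a line. The space of unmarked singularities with such a graph is therefore connected. Together with the Theorem, this covers all $\Q$-Gorenstein normal surface singularities.
\end{rem}

\begin{thebibliography}{99}

\bibitem{DG} F.~Docquier and H.~Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. 140 (1960), 94--123.

\bibitem{Dol} I.~Dolgachev, \emph{On the link space of a Gorenstein quasihomogeneous surface singularity}, Math. Ann. 265 (1983), 529--540.

\bibitem{EE} C.~Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969), 19--43.

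\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GG} H.~Geiges and J.~Gonzalo P\'erez, \emph{Generalised spin structures on 2-dimensional orbifolds}, arXiv:1004.1979.

\bibitem{Gr} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

\bibitem{HJ} S.~Humphries and D.~Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. 58 (1989), 366--386.

\bibitem{J} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. 22 (1980), 365--373.

\bibitem{Kw} Y.~Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988), 93--163.

\bibitem{Ka} N.~Kawazumi, \emph{The mapping class group orbits in the framings of compact surfaces}, arXiv:1703.02258.

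\bibitem{La} H.~Laufer, \emph{Deformations of resolutions of two-dimensional singularities}, Rice Univ. Studies 59 (1973), 53--96.

\bibitem{La2} H.~Laufer, \emph{Taut two-dimensional singularities}, Math. Ann. 205 (1973), 131--164.

\bibitem{Mo} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{NP} S.~Natanzon and A.~Pratoussevitch, \emph{Topological invariants and moduli spaces of Gorenstein quasi-homogeneous surface singularities}, arXiv:1010.1111; published as \emph{Topological invariants and moduli of Gorenstein singularities}, J. Singul. 7 (2013), 61--87.

\bibitem{Pi} H.~Pinkham, \emph{Normal surface singularities with $\C^*$ action}, Math. Ann. 227 (1977), 183--193.

\bibitem{PP} P.~Popescu-Pampu, \emph{Numerically Gorenstein surface singularities are homeomorphic to Gorenstein ones}, Duke Math. J. 159 (2011), 539--559.

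\bibitem{RW} O.~Randal-Williams, \emph{Homology of the moduli spaces and mapping class groups of framed, $r$-Spin and Pin surfaces}, J. Topol. 7 (2014), 155--186.

\bibitem{Siu} Y.-T.~Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. 38 (1976), 89--100.

\bibitem{TW} M.~Tomari and K.~Watanabe, \emph{Filtered rings, filtered blowing-ups and normal two-dimensional singularities with ``star-shaped'' resolution}, Publ. RIMS 25 (1989), 681--740.

\bibitem{V} W.~Veys, \emph{Stringy invariants of normal surfaces}, J. Algebraic Geom. 13 (2004), 115--141.

\end{thebibliography}

\end{document}
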